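\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{conj}[defi]{Conjecture}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{spthm}{Theorem}
\renewcommand{\thespthm}{\Alph{spthm}}
\numberwithin{equation}{section}

\newcommand{\scr}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\mcal}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
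\newcommand{\vir}{\mathsf{vir}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\ncHilb}{\mathsf{ncHilb}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sw}{\mathsf{w}}

\title[Donaldson-Thomas invariants via plane partitions]
{Donaldson-Thomas invariants of $[\mathbb C^4/\mathbb Z_r]$ via plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula for the zero-dimensional Donaldson-Thomas invariants of
$[\bb C^4/\bb Z_r]$ conjectured by Cao-Kool-Monavari and proved by Liu. One integral on a rank
two Quot scheme shows that the logarithm of the generating series is linear in the mass, and its
four residues are then obtained by counting plane partitions. The proof uses no degeneration
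formula, no sign rule for solid partitions, and no previously computed Donaldson-Thomas series.
It applies to every finite diagonal subgroup of $\mathrm{SL}_3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Virtual classes for moduli of sheaves on Calabi-Yau $4$-folds were constructed by Cao-Leung
\cite{CL} in special cases, by Borisov-Joyce \cite{BJ} in general, and algebraically by Oh-Thomas
\cite{OT}. The resulting $\DT_4$-invariants of Hilbert schemes of points on $\bb C^4$ were computed
by Cao-Zhao-Zhou \cite{CZZ} in cohomology and by Kool-Rennemo \cite{KR} in K-theory. For the
orbifold $[\bb C^4/\bb Z_r]$, a formula was proposed by Cao-Kool-Monavari \cite{CKM}, and its
cohomological form is the main theorem of Liu \cite{Liu25}. We derive that theorem from a product
formula with one factor for each coordinate axis.

\subsection{\texorpdfstring{$\DT_4$-invariants of $[\bb C^4/G]$}{DT4-invariants of [C4/G]} and plane partitions}
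Let $\bb T=\{t_1t_2t_3t_4=1\}\subset(\bb C^*)^4$ act on $\bb C^4$ so that the coordinate function
$x_i$ has character $t_i$, and put $s_i=c_1(t_i)$. Throughout, $G\subset\bb T$ is a finite subgroup
with $t_4|_G=1$. We write $\chi_i=t_i|_G$, and $d_i$ for the order of $\chi_i$.

For a representation $R=\bigoplus_\rho\rho^{\oplus n_\rho}$ of $G$, put
$q^R=\prod_\rho q_\rho^{n_\rho}$ and $n_0=\dim R^G$. The scheme $\Hilb^R=\Hilb^R([\bb C^4/G])$
parametrizes the $G$-invariant finite subschemes $Z\subset\bb C^4$ with $H^0(\scr O_Z)\cong R$. Let
$\mcal Z$ be the universal substack, $\scr I$ its ideal sheaf, and
$\pi:[\bb C^4/G]\times\Hilb^R\to\Hilb^R$ the projection. An orientation $o$ of the $3$-term
symmetric obstruction theory $\RR\pi_*\RR\scr Hom(\scr I,\scr I)_0[3]$ determines an equivariant
virtual class $[\Hilb^R]^{\vir}_{\bb T,o}$.

\begin{defi}[\cite{CKM,Liu25}]\label{def-DT}
Let $\scr O^{[R]}=\pi_*\scr O_{\mcal Z}$, a bundle with fibres $H^0(\scr O_Z)^G$. Let $y$ be the
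character of an auxiliary $\bb C^*$ acting trivially, and call $m=c_1(y)$ the \emph{mass}. Set
\[
\DT_{[\bb C^4/G],\scr O,o}(m,q):=\sum_Rq^R\int_{[\Hilb^R]^{\vir}_{\bb T,o}}
e\big((\scr O^{[R]})^\vee\otimes y\big).
\]
\end{defi}

We use the orientation $o$ of Proposition \ref{prp-comparison}. For $G=\bb Z_r$ it is defined by
the same isotropic subbundle as the orientation $o=o_A$ of \cite[\S4.3]{Liu25}.

Fix $i\in\{1,2,3,4\}$. A plane partition $\lambda$ determines a monomial ideal $I_\lambda$ in the
three variables other than $x_i$. Define a representation of $G$ and a series with integer
coefficients by
\begin{equation}\label{eqn-Pi}
R_i(\lambda):=\frac{\bb C[x_1,x_2,x_3,x_4]}{(I_\lambda,\ x_i^{d_i}-1)},\qquad
\sP_i:=\sum_{\lambda}(-1)^{\dim R_i(\lambda)^G}q^{R_i(\lambda)}.
\end{equation}

\begin{spthm}[Theorem \ref{thm-product}]\label{thm-A}
We have $\displaystyle\DT_{[\bb C^4/G],\scr O,o}(m,q)=\prod_{i=1}^4\sP_i^{\,m/(d_is_i)}$.
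\end{spthm}

The proof has two steps. Abbreviate the series to $\DT(m)$.
\begin{enumerate}
\item In \S\ref{sec-mass} we prove $\DT(m_1+m_2)=\DT(m_1)\DT(m_2)$. The two sides are the values of
one polynomial at a finite point and at infinity.
\item In \S\ref{sec-four} we take $m=d_is_i$. The insertion then cuts out the subschemes of the
divisor $x_i^{d_i}=0$. At $s_i=0$ this divisor can be moved to $x_i^{d_i}=1$, where the fixed
points are plane partitions and the series becomes $\sP_i$.
\end{enumerate}
By (1), $\log\DT(m)=mF$ with $F$ homogeneous of degree $-1$ in the $s_i$. By (2), we know all polar
parts of $F$, and they determine it.

\subsection{\texorpdfstring{$\DT_4$-invariants of $[\bb C^4/\bb Z_r]$}{DT4-invariants of [C4/Zr]}}
Let $\bb Z_r=\{(\zeta,\zeta^{-1},1,1):\zeta^r=1\}$, and let $q_k$ be the variable of the character
$\zeta^k$. Put $q_{[i,j]}=q_i\cdots q_j$, $Q=q_0\cdots q_{r-1}$, and
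\[
M(a,b)=\prod_{n\geq1}(1-ab^n)^{-n},\qquad\widetilde M(a,b)=M(a,b)M(a^{-1},b).
\]

\begin{conj}[Cao-Kool-Monavari \cite{CKM}]\label{conj-CKM}
For a suitable orientation $o$,
\[
\DT_{[\bb C^4/\bb Z_r],\scr O,o}
=M(1,-Q)^{-\frac{m}{s_4}\left(\frac{r(s_1+s_2)}{s_3}+\frac{(s_1+s_2)(s_1+s_2+s_3)}{rs_1s_2}\right)}
\prod_{0<i\leq j<r}\widetilde M(q_{[i,j]},-Q)^{-\frac{m(s_1+s_2)}{s_3s_4}}.
\]
\end{conj}

\begin{spthm}[{\cite[Thm.~B]{Liu25}}; Theorem \ref{thm-main}]\label{thm-B}
The formula of Conjecture \ref{conj-CKM} is true for all $r\geq1$, with the orientation $o$ chosen
above.
\end{spthm}

This follows from Theorem \ref{thm-A} and the enumeration of coloured plane partitions
\cite{Young}. In the same way we evaluate the invariants of $[\bb C^4/(\bb Z_2\times\bb Z_2)]$
(Corollary \ref{coro-Z2Z2}), a problem raised in \cite[\S1.4]{Liu25}.

\subsection{Related works and some future directions}
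Liu's proof determines the sign of every coloured solid partition. It then bounds poles using
relative and rubber theories of orbifolds and two toric compactifications, and proves a
divisibility property of the vertex. The answer is fixed by the formula of \cite{CZZ} for $\bb C^4$
and by Zhou's formula \cite{Zhou} for $[\bb C^3/\bb Z_r]$. None of these steps or formulas is used
here, and the case $r=1$ reproves the formula for $\bb C^4$. Our inputs are the general properties
of Oh-Thomas classes (Theorem \ref{thm-OT}), standard descriptions of Hilbert schemes and their
fixed points (Lemmas \ref{lem-fixed4} and \ref{lem-fixed3}), and the combinatorial identity
\eqref{eqn-Young}.

Several ingredients come from earlier work. The quiver model of \S\ref{sec-quiver} is the
$G$-fixed part of the model of \cite{KR}, and for $\bb Z_r$ in rank one it appears in
\cite[\S4]{Liu25}. Showing by properness that a Quot scheme integral is independent of the framing
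weights, and then sending them to infinity, is the method of Fasola-Monavari-Ricolfi \cite{FMR}
(see also the work of Arbesfeld-Kononov cited in \cite{KR}). It is used in \cite{KR} to deduce the
higher rank formula of Nekrasov-Piazzalunga \cite{NP}, in which only the total mass appears, from
the rank one formula. Our observation is that a second evaluation of the same integral constrains
the rank one series itself. Specializing the insertion so as to cut out a divisor goes back to
Cao-Kool \cite{CK18} and Nekrasov \cite{Nek}, and its general form is Park's Lefschetz principle
\cite{Park}. Controlling poles by a proper map to a vector space is an idea of \cite{MNOP2}.

In K-theory, the series of $\bb C^4$ has been computed by factorization \cite{KR}, by degeneration
\cite{Liu26}, and by a Hall algebra action \cite{Cao}. The last of these also begins by
constraining the dependence on the mass, through a Kempf-Ness recursion. For compact $4$-folds
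a similar role is played by wall-crossing \cite{Bojko}. It would be natural to combine a
K-theoretic version of \S\ref{sec-mass} with Thimm's formula \cite{Thimm} for $[\bb C^3/\bb Z_r]$;
we do not pursue this here.

\subsection*{Conventions and Notations}
\begin{enumerate}
\item We work over $\bb C$, and Chow groups have rational coefficients. Euler classes are
equivariant. Tensor products with characters are written as products.
\item We put $\sS=\bb Q[s_1,s_2,s_3,s_4]/(s_1+s_2+s_3+s_4)$, $\sK=\operatorname{Frac}\sS$, and
$\sS_i=\sS[s_j^{-1}:j\neq i]$.
\item A group as a superscript denotes the fixed subscheme or the invariant part. The zero scheme
of a section $\phi$ is $Z(\phi)$. Integrals over non-proper schemes are defined by torus
localization.
\end{enumerate}

\section{Recollection of square-root Euler classes}

\begin{defi}[\cite{OT,KR}]
Let $\sT$ be a torus. A \emph{standard model} consists of a smooth quasi-projective $\sT$-scheme
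$A$ of pure dimension, an equivariant vector bundle $\Lambda$ on $A$, and an invariant isotropic
section $\phi=(\sigma,\tau)$ of the orthogonal bundle $E=\Lambda\oplus\Lambda^\vee$. We orient $E$
so that $\Lambda$ is positive. The localized square-root Euler class of \cite{OT} then gives
\[
[Z(\phi)]^{\vir}:=\sqrt e(E,\phi)\cap[A]\in\CH^{\sT}_{\dim A-\rank\Lambda}(Z(\phi)).
\]
\end{defi}

\begin{thm}\label{thm-OT}
Every standard model has the following properties.
\begin{enumerate}
\item \textup{(\cite[Lem.~4.4]{KP})} The class $\sqrt e(E,\phi)$ is bivariant. In particular it
commutes with restriction to open subsets and with the localized Euler class $e(U,\eta)$ of a
bundle $U$ with a section $\eta$.
\item \textup{(\cite[\S\S2--3]{OT})} Orienting $E$ by another maximal isotropic subbundle
$\Lambda'$ multiplies the virtual class by $(-1)^{\rank\Lambda-\rank(\Lambda\cap\Lambda')}$.
\item \textup{(\cite[\S7]{OT}, \cite[Prop.~2.29]{KR})} Suppose that $Z(\phi)^{\sT}$ is finite and
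reduced. At a fixed point $p$ put
\[
N_p:=(T_A-\Lambda)|_p,\qquad\nu_p:=\dim\big(T_pZ(\sigma)\big)^{\sT}.
\]
Let $\sw_p=(-1)^{\nu_p}/e(N_p)$ if the virtual representation $N_p$ has no fixed term, and
$\sw_p=0$ otherwise. Then $\int_{[Z(\phi)]^{\vir}}\gamma=\sum_p\sw_p\,\gamma|_p$.
\end{enumerate}
\end{thm}

In \cite{KR} the sign in (3) is expressed by the cokernel of the derivative
$D\sigma:(T_A|_p)^{\sT}\to(\Lambda|_p)^{\sT}$. When $N_p$ has no fixed term, this cokernel has the
same dimension as the kernel, which is $\nu_p$.

\begin{lem}\label{lem-push}
Let $B$ be a representation of $\sT$ with $B^{\sT}=0$, let $g:Y\to B$ be proper and equivariant,
and let $\xi\in\CH_*^{\sT}(Y)$. Then $g_*\xi=f\cdot[B]$ for a polynomial
$f\in\CH^*_{\sT}(\mathrm{pt})$, and $\int\xi=f/e(B)$.
\end{lem}
\begin{proof}
The module $\CH_*^{\sT}(B)$ is freely generated by $[B]$, and $[0]=e(B)[B]$. Integration commutes
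with proper pushforward.
\end{proof}

\section{Orientations and virtual classes of Quot schemes of \texorpdfstring{$[\bb C^4/G]$}{[C4/G]}}

\subsection{Non-commutative Quot schemes via quiver representations}\label{sec-quiver}
Let $W$ be either $\bb C$ or $\bb C\oplus w$, where $w$ is the character of a further torus
$\bb C^*_w$. Consider the tuples
\[
X_j\in\Hom_G(\chi_jR,R)\quad(1\leq j\leq4),\qquad u\in\Hom(W,R^G),
\]
such that $u(W)$ generates $R$ under $X_1,\dots,X_4$. The group $\Aut_G(R)$ acts freely on them,
and the quotient $A$ is smooth and quasi-projective. The torus $\bb T\times\bb C_w^*$ acts on $A$
by $X_j\mapsto t_j^{-1}X_j$ and through $W$.

Let $V$ be the tautological equivariant bundle on $A$ with fibre $R$. The subgroup
$G\subset\bb T$ acts trivially on $A$, and on the fibres of $V$ by the given representation. Put
$V_0=V^G$ and
\[
E_{jk}=E_{kj}:=(t_j^{-1}t_k^{-1}\End V)^G,\qquad E:=\bigoplus_{j<k}E_{jk},\qquad
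\Lambda_i:=\bigoplus_{j\neq i}E_{ij}.
\]
The quadratic form $\tr(f_{12}f_{34}-f_{13}f_{24}+f_{14}f_{23})$ identifies $E$ with
$\Lambda_i\oplus\Lambda_i^\vee$ for each $i$. The section $\phi=([X_j,X_k])_{j<k}$ is isotropic by
the Jacobi identity. We write $\sigma_i$ for its component in $\Lambda_i$.

The zero scheme $\Quot^R_W:=Z(\phi)$ parametrizes the $G$-equivariant quotients of
$W\otimes\scr O_{\bb C^4}$ with global sections $R$. For $W=\bb C$ it is $\Hilb^R$, and $V_0$
restricts to $\scr O^{[R]}$. We define $[\Quot^R_W]^{\vir}$ by the standard model with
$\Lambda=\Lambda_4$.

The quotient presentation gives $T_A=W^\vee V_0+\big((\sum_jt_j^{-1}-1)\End V\big)^G$ in
equivariant K-theory. Hence
\begin{equation}\label{eqn-half}
T_A-\Lambda_i=W^\vee V_0+\Big((1-t_i^{-1})\big(\textstyle\sum_{j\neq i}t_j^{-1}-1\big)\End V\Big)^G.
\end{equation}
For $i=4$ the second term has rank zero, because $\chi_4=1$. So the virtual dimension is
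$n_0\dim W$.

Let $n=\dim R$, and let $B_j\cong\bb C^n$ be the space of monic polynomials of degree $n$, with
weights $-s_j,-2s_j,\dots,-ns_j$ and trivial $\bb C_w^*$-action. The characteristic polynomials of
the $X_j$ define an equivariant morphism
\begin{equation}\label{eqn-proper}
\Quot_W^R\longrightarrow B_1\times B_2\times B_3\times B_4.
\end{equation}
It is proper. Indeed, $\Quot^R_W$ is closed in the Quot scheme of length $n$ quotients on
$\bb C^4$, the Quot-to-Chow morphism is proper, and $\Sym^n\bb C^4\to(\Sym^n\bb C)^4$ is finite.

\begin{lem}[{\cite[\S3]{CK18}, \cite[Lem.~2.1]{CK20}}]\label{lem-fixed4}
The scheme $\Hilb^n(\bb C^4)^{\bb T}$ is reduced, and its points are the finitely many monomial
ideals of colength $n$. In particular $(\Hilb^R)^{\bb T}$ is finite and reduced.
\end{lem}

\subsection{Comparison of two obstruction theories}
We check that the quiver model computes the invariants of Definition \ref{def-DT}. Nothing else
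from this subsection is needed later.

\begin{prp}\label{prp-comparison}
For $W=\bb C$ there is an equivariant isomorphism of self-dual complexes
\[
\big[T_A\xrightarrow{D\phi}E\xrightarrow{D\phi^\vee}\Omega_A\big]\big|_{\Hilb^R}
\cong\RR\pi_*\RR\scr Hom(\scr I,\scr I)_0[1].
\]
Let $o$ be the orientation induced by $\Lambda_4$ through this isomorphism. Then integrals over
$[\Hilb^R]^{\vir}_{\bb T,o}$ agree with those over the class $[\Hilb^R]^{\vir}$ of
\S\ref{sec-quiver}.
\end{prp}
\begin{proof}
Write $\HH=\RR\pi_*\RR\scr Hom$ and $\scr F=\scr O_{\mcal Z}$. The Koszul resolution of $\scr F$
represents $\HH(\scr F,\scr F)$ by
\[
K^\bullet=\big(\textstyle\bigwedge^\bullet\bb C^4\otimes\End V\big)^G,\qquad
\partial=\sum_je_j\wedge[X_j,-],
\]
with Serre pairing given by wedge product and trace; compare \cite[App.~B]{CZZ}. The map
$\HH(\scr F,\scr F)\to\HH(\scr O,\scr F)=V_0$ is the evaluation $\epsilon:K^0\to V_0$ at $u$, and
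its cone is $\bb G:=\HH(\scr I,\scr F)$. Since $T_A=(V_0\oplus K^1)/K^0$ and $E=K^2$, we get
\[
\bb G\cong[T_A\to E\to K^3\to K^4]\quad\text{in degrees }0,\dots,3.
\]
Multiplication in $\scr O_{\mcal Z}$ gives $\mu:V_0\to K^0$ with $\partial\mu=0$ and
$\epsilon\mu=\mathrm{id}$. Applying $\mu^\vee:K^4\to V_0^\vee$ shows that sections of
$\Omega_A=\ker(V_0^\vee\oplus K^3\to K^4)$ have zero component in $V_0^\vee$. Thus
$\Omega_A=\ker(K^3\to K^4)$ on $\Hilb^R$, and $\tau^{\leq2}\bb G\cong[T_A\to E\to\Omega_A]$. The
pairing on this complex is the one pulled back from $K^\bullet[1]$.

The boundary map $\delta:\scr F\to\scr I[1]$ gives the usual triangle
\[
\bb G\longrightarrow\HH(\scr I,\scr I)_0[1]\longrightarrow\HH(\scr F,\scr O)[2]=V_0^\vee[-2].
\]
The middle term has amplitude $[0,2]$, so $V_0^\vee\to h^3(\bb G)$ is onto. Composing with the
surjection $\mu^\vee:h^3(\bb G)\to V_0^\vee$ gives a surjective endomorphism of a vector bundle, so
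$V_0^\vee\to h^3(\bb G)$ is also injective. Hence
$\tau^{\leq2}\bb G\cong\HH(\scr I,\scr I)_0[1]$.

The trace $f\mapsto\tr(\delta f)$ vanishes on $\tau^{\leq2}\bb G$, because the local cohomology of
$\scr O$ along $\mcal Z$ lies in degree $4$. So the two pairings on $\tau^{\leq2}\bb G$ are
$\tr(f\delta\,g\delta)$ and $\tr(\delta f\,\delta g)$. By cyclicity of the trace they agree up to a
nonzero constant, which we absorb by rescaling the isomorphism.

Finally, the fixed points are isolated and reduced by Lemma \ref{lem-fixed4}. The contribution of
such a point to the localization formula of \cite[\S7]{OT} depends only on the oriented self-dual
complex at that point.
\end{proof}

\section{\texorpdfstring{$\DT_4$-invariants of $[\bb C^4/G]$}{DT4-invariants of [C4/G]}}

By Proposition \ref{prp-comparison} and Theorem \ref{thm-OT}(3), the series
$\DT(m):=\DT_{[\bb C^4/G],\scr O,o}(m,q)$ is
\begin{equation}\label{eqn-rank1}
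\DT(m)=\sum_Rq^R\sum_{p\in(\Hilb^R)^{\bb T}}\sw_p\prod_\alpha(m-\alpha)\ \in\ \sK[m][[q]],
\end{equation}
where $\alpha$ runs over the weights of $V_0|_p$. Its coefficients are homogeneous of degree $0$ in
$(s,m)$, since the virtual dimension equals $\rank V_0$. We will not need to know the $\sw_p$.

\subsection{Dependence on the mass}\label{sec-mass}

\begin{prp}\label{prp-mass}
We have $\DT(m_1+m_2)=\DT(m_1)\DT(m_2)$. Consequently $\log\DT(m)=mF$ for a series
$F\in\sK[[q]]$ whose coefficients are homogeneous of degree $-1$.
\end{prp}
\begin{proof}
Take $W=\bb C\oplus w$. Put $a=c_1(w)$, and let $y_1,y_2$ be auxiliary characters with
$c_1(y_k)=m_k$. Consider
\[
J_R(a):=(-1)^{n_0}\int_{[\Quot^R_W]^{\vir}}e(y_1V_0^\vee)\,e(wy_2V_0^\vee).
\]
The weights of the target of \eqref{eqn-proper} do not involve $a$. By Lemma \ref{lem-push},
$J_R(a)$ is therefore a \emph{polynomial} in $a$ over $\sK[m_1,m_2]$.

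A family of submodules of $W\otimes\scr O_{\bb C^4}$ is $\bb C_w^*$-invariant exactly when it is a
direct sum of two families of ideals. So the $(\bb T\times\bb C_w^*)$-fixed subscheme of
$\Quot_W^R$ consists of the reduced points
\[
p=(p',p'')\in(\Hilb^{R'})^{\bb T}\times(\Hilb^{R''})^{\bb T},\qquad R'\oplus R''\cong R.
\]
At such a point $V=V'\oplus wV''$. The $\bb C_w^*$-invariant part of $D\sigma_4$ is its block
diagonal part, which is the direct sum of the corresponding maps at $p'$ and $p''$. Hence
$\nu_p=\nu_{p'}+\nu_{p''}$. By \eqref{eqn-half} and $\chi_4=1$,
\[
N_p=N_{p'}+N_{p''}+w^{-1}V_0'+wV_0''+(1-t_4^{-1})C,
\]
where
\[
C=\Big((t_1^{-1}+t_2^{-1}+t_3^{-1}-1)\big(w\Hom(V',V'')+w^{-1}\Hom(V'',V')\big)\Big)^G.
\]
Let $\alpha$ and $\beta$ run over the weights of $V_0'$ and $V_0''$. There are $n_0$ of them in
total, and Theorem \ref{thm-OT}(3) gives
\begin{equation}\label{eqn-rank2}
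J_R(a)=\sum_{(p',p'')}\sw_{p'}\sw_{p''}\,\frac{e(t_4^{-1}C)}{e(C)}
\prod_\alpha(m_1-\alpha)\frac{a+m_2-\alpha}{a-\alpha}
\prod_\beta(m_2-\beta)\frac{a-m_1+\beta}{a+\beta}.
\end{equation}

First let $a\to\infty$. Every weight of $C$ is $\pm a$ plus a linear form in the $s_j$, so every
fraction in \eqref{eqn-rank2} tends to $1$. A polynomial with a finite limit is constant. By
\eqref{eqn-rank1}, this constant is the coefficient of $q^R$ in $\DT(m_1)\DT(m_2)$.

Next put $a=-m_2$. No denominator vanishes, since $m_2$ is an independent variable. If $V'\neq0$,
the generator $1\in V_0'$ has weight $\alpha=0$, and the factor $a+m_2-\alpha$ kills the term. If
$V'=0$, then $C=0$ and the term is $\sw_{p''}\prod_\beta(m_1+m_2-\beta)$. So the constant is also
the coefficient of $q^R$ in $\DT(m_1+m_2)$.

It follows that each coefficient of $\log\DT(m)$ is an additive polynomial in $m$, and hence is
$m$ times an element of $\sK$.
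\end{proof}

\subsection{Four specializations}\label{sec-four}
Let $\ncHilb^n(\bb C^3)$ be the smooth variety of left ideals of codimension $n$ in the free
algebra on three generators. The torus $(\bb C^*)^3$ acts on it. Let $\kappa$ be the product of the
three coordinate characters, and let $\sT_0=\ker\kappa$.

\begin{lem}[{\cite{BBS}, \cite[Lem.~4.1]{BF}}]\label{lem-fixed3}
The subscheme $\Hilb^n(\bb C^3)\subset\ncHilb^n(\bb C^3)$ is the critical scheme of
$\tr(X_1[X_2,X_3])$. Its $\sT_0$-fixed points are the monomial ideals $I_\lambda$, and its tangent
spaces at these points contain no nonzero $\sT_0$-invariant vector.
\end{lem}

\begin{lem}\label{lem-even}
Let $H$ be the tangent space of $\ncHilb^n(\bb C^3)$ at $I_\lambda$. Then $\dim H^{\sT_0}$ is even.
\end{lem}
\begin{proof}
The Hessian of $\tr(X_1[X_2,X_3])$ is a $\sT_0$-invariant symmetric form on $H$ with kernel
$T_{I_\lambda}\Hilb^n(\bb C^3)$. By Lemma \ref{lem-fixed3} it is nondegenerate on
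$H^{\sT_0}=\bigoplus_{b\in\bb Z}H_b$, where $(\bb C^*)^3$ acts on $H_b$ by $\kappa^b$. The function
scales by $\kappa^{-1}$, so the Hessian pairs $H_b$ perfectly with $H_{-1-b}$. Thus
$\dim H^{\sT_0}=2\sum_{b\geq0}\dim H_b$.
\end{proof}

\begin{prp}\label{prp-four}
For each $i$, the series $\DT(d_is_i)$ has coefficients in $\sS_i$, and
\[
\DT(d_is_i)|_{s_i=0}=\sP_i.
\]
\end{prp}
\begin{proof}
Fix $R$ and take $W=\bb C$. Put $d=d_i$, $\bb T_i=\{t_i=1\}\subset\bb T$ and
$B'=\prod_{j\neq i}B_j$.

\smallskip
\emph{Step 1: moving the divisor.}
Let $L$ be the line on which $\bb T$ acts by $t_i^{-d}$, with coordinate $c$. Then
$\eta=(X_i^d-c)u$ is an invariant section of $t_i^{-d}V_0$ on $A\times L$. Let $\mcal H$ be its
zero scheme in $\Hilb^R\times L$, and set
\[
\xi:=e(t_i^{-d}V_0,\eta)\cap\big([\Hilb^R]^{\vir}\times[L]\big)\in\CH_1^{\bb T}(\mcal H).
\]
The fibre $\mcal H_c$ parametrizes subschemes of the divisor $x_i^d=c$, and the Gysin restriction
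of $\xi$ to it is $\xi_c=e(t_i^{-d}V_0,\eta_c)\cap[\Hilb^R]^{\vir}$.

On $\mcal H$ every eigenvalue of $X_i$ is a $d$-th root of $c$, so the image of $\mcal H$ in
$L\times B_i$ lies in a closed subset which is finite over $L$. As \eqref{eqn-proper} is proper, so
is the morphism $g:\mcal H\to L\times B'$. Write $g_*\xi=f\cdot[L\times B']$ with $f\in\sS$.
Restrict this equation $\bb T$-equivariantly to $c=0$, and $\bb T_i$-equivariantly to $c=1$. Gysin
maps commute with proper pushforward, so Lemma \ref{lem-push} gives
\[
\int_{[\Hilb^R]^{\vir}}e(t_i^{-d}V_0)=\int\xi_0=\frac f{e(B')}\in\sS_i,
\qquad\int\xi_1=\frac f{e(B')}\Big|_{s_i=0}.
\]
The first integral is $(-1)^{n_0}$ times the coefficient of $q^R$ in $\DT(ds_i)$. It remains to
prove
\begin{equation}\label{eqn-count}
\int\xi_1=\#\{\lambda:R_i(\lambda)\cong R\}.
\end{equation}
Both sides vanish if $\mcal H_1$ is empty, so assume that it is not. Since $X_i$ is invertible on
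$\mcal H_1$, we then have $\chi_iR\cong R$.

\smallskip
\emph{Step 2: a standard model for $\xi_1$.}
The section $\eta_1$ on $A$ is transverse to zero at each point $Z\in\mcal H_1$. Indeed, for
$v\in V_0|_Z=H^0(\scr O_Z)^G$, its derivative in the direction $\dot X_i=vX_i$ is
$d\cdot vX_i^du=d\cdot v$. Let $A'\subset Z(\eta_1)$ be the open subset where $\eta_1$ is
transverse. It is smooth and contains $\mcal H_1$. By Theorem \ref{thm-OT}(1),
\[
\xi_1=\sqrt e(E,\phi)\cap[A'].
\]

We may orient $E$ by $\Lambda_i$ instead of $\Lambda_4$. To see this, let $i\neq4$ and
$\{i,j,k\}=\{1,2,3\}$. Then $\Lambda_4/(\Lambda_4\cap\Lambda_i)=E_{j4}\oplus E_{k4}$. From
$\chi_j^{-1}=\chi_k\chi_i$ and $\chi_iR\cong R$ we get
\[
\rank E_{j4}=\dim\Hom_G(\chi_jR,R)=\dim\Hom_G(R,\chi_kR)=\rank E_{k4},
\]
so the sign in Theorem \ref{thm-OT}(2) is $+1$. Thus $\xi_1$ is the virtual class of the
$\bb T_i$-equivariant standard model $(A',\Lambda_i,\phi)$.

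\smallskip
\emph{Step 3: localization.}
On $Y:=Z(\sigma_i)\cap Z(\eta_1)$, the operator $X_i^d-1$ commutes with all $X_j$ and kills the
cyclic vector $u$, so it is zero. Hence $Y$ is the scheme of $G$-invariant left ideals, with
quotient $R$, in the algebra
\[
\bb C\langle x_j:j\neq i\rangle\otimes\bb C[x_i]/(x_i^d-1).
\]
This algebra is a product of $d$ free algebras, which $G$ permutes transitively with stabilizer
$G_i=G\cap\bb T_i$. Restriction to the factor $x_i=1$ therefore identifies $Y$ with an open and
closed subscheme of $\coprod_n\ncHilb^n(\bb C^3)^{G_i}$, and $\mcal H_1\subset Y$ with the locus
where the three operators commute.

The torus $\bb T_i$ acts here as $\sT_0$, and it contains $G_i$. So passing to $G_i$-fixed loci
changes neither the $\bb T_i$-fixed subschemes nor the $\bb T_i$-invariant parts of tangent spaces.
By Lemma \ref{lem-fixed3}, $\mcal H_1^{\bb T_i}$ consists of one reduced point $p$ for each
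$\lambda$ with $R_i(\lambda)\cong R$. By Lemma \ref{lem-even}, $\nu_p=\dim(T_pY)^{\bb T_i}$ is
even.

Finally, $T_{A'}=T_A-V_0$, so \eqref{eqn-half} gives
\[
N_p=\Big((1-t_i^{-1})\big(\textstyle\sum_{j\neq i}t_j^{-1}-1\big)\End V|_p\Big)^G.
\]
This is zero, because $X_i:t_iV|_p\to V|_p$ is an isomorphism of representations of
$\bb T_i\cdot G$. Thus every $\sw_p$ equals $1$, and Theorem \ref{thm-OT}(3) gives
\eqref{eqn-count}.
\end{proof}

\subsection{The product formula and \texorpdfstring{$\DT_4$-invariants of $[\bb C^4/\bb Z_r]$}{DT4-invariants of [C4/Zr]}}

\begin{thm}\label{thm-product}
We have $\DT(m)=\prod_{i=1}^4\sP_i^{\,m/(d_is_i)}$.
\end{thm}
\begin{proof}
By Proposition \ref{prp-mass}, $d_is_iF=\log\DT(d_is_i)$. By Proposition \ref{prp-four}, this
series lies in $\log\sP_i+s_i\sS_i[[q]]$. Hence every coefficient of
\[
F-\sum_{j=1}^4\frac{\log\sP_j}{d_js_j}
\]
lies in $\sS_i$ for each $i$. The $s_i$ are pairwise non-proportional linear forms in the
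polynomial ring $\sS$, so $\bigcap_i\sS_i=\sS$. The coefficients are thus polynomials which are
homogeneous of degree $-1$, and they vanish.
\end{proof}

To make the factors explicit, colour the box $(a,b,c)$ of a plane partition by $a-b$ modulo $r$,
and let $|\lambda|_k$ be the number of boxes of colour $k$. By \cite[Thm.~1.4]{Young},
\begin{equation}\label{eqn-Young}
\sum_\lambda q_0^{|\lambda|_0}\cdots q_{r-1}^{|\lambda|_{r-1}}
=M(1,Q)^r\prod_{0<i\leq j<r}\widetilde M(q_{[i,j]},Q).
\end{equation}
The case $r=1$ is MacMahon's formula.

\begin{thm}\label{thm-main}
For every $r\geq1$,
\[
\DT_{[\bb C^4/\bb Z_r],\scr O,o}
=M(1,-Q)^{\frac m{rs_1}+\frac m{rs_2}}
\Big(M(1,-Q)^r\prod_{0<i\leq j<r}\widetilde M(q_{[i,j]},-Q)\Big)^{\frac m{s_3}+\frac m{s_4}},
\]
and this is the formula of Conjecture \ref{conj-CKM}.
\end{thm}
\begin{proof}
Here $(d_1,d_2,d_3,d_4)=(r,r,1,1)$. For $i=1,2$, the representation $R_i(\lambda)$ is a sum of
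$|\lambda|$ regular representations, so $\sP_1=\sP_2=\sum_\lambda(-Q)^{|\lambda|}=M(1,-Q)$. For
$i=3,4$, the character $\zeta^k$ occurs $|\lambda|_k$ times in $R_i(\lambda)$. So $\sP_3=\sP_4$ is
the series \eqref{eqn-Young} with $q_0$ replaced by $-q_0$. Theorem \ref{thm-product} now gives the
displayed formula. Since $s_1+s_2+s_3+s_4=0$,
\[
\frac1{s_3}+\frac1{s_4}=-\frac{s_1+s_2}{s_3s_4},\qquad
\frac1{rs_1}+\frac1{rs_2}=-\frac{(s_1+s_2)(s_1+s_2+s_3)}{rs_1s_2s_4},
\]
and the exponents agree with those of Conjecture \ref{conj-CKM}.
\end{proof}

\begin{coro}\label{coro-Z2Z2}
Let $G\cong\bb Z_2\times\bb Z_2$ be the group of diagonal sign matrices in $\mathrm{SL}_3$. Let
$q_0,q_1,q_2,q_3$ be the variables of $1,\chi_1,\chi_2,\chi_3$, and put $Q=q_0q_1q_2q_3$. Writing
$\{i,j,k\}=\{1,2,3\}$, we have
\[
\DT_{[\bb C^4/G],\scr O,o}
=\frac{M(1,-Q)^{\frac m{s_1}+\frac m{s_2}+\frac m{s_3}+\frac{4m}{s_4}}}
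{\widetilde M(-q_1q_2q_3,-Q)^{\frac m{s_4}}}
\prod_{i=1}^3\frac{\widetilde M(q_jq_k,-Q)^{\frac m{2s_i}+\frac m{s_4}}}
{\widetilde M(-q_i,-Q)^{\frac m{s_4}}}.
\]
\end{coro}
\begin{proof}
Here $(d_1,d_2,d_3,d_4)=(2,2,2,1)$. For $i\leq3$, a box $x_j^ax_k^bx_4^c$ contributes $-q_0q_i$ to
its term in \eqref{eqn-Pi} if $a-b$ is even, and $q_jq_k$ otherwise. By \eqref{eqn-Young} with
$r=2$, we get $\sP_i=M(1,-Q)^2\widetilde M(q_jq_k,-Q)$. The enumeration of
$(\bb Z_2\times\bb Z_2)$-coloured plane partitions \cite[Thm.~1.5]{Young}, with $q_0$ replaced by
$-q_0$, reads
\[
\sP_4=\frac{M(1,-Q)^4}{\widetilde M(-q_1q_2q_3,-Q)}
\prod_{i=1}^3\frac{\widetilde M(q_jq_k,-Q)}{\widetilde M(-q_i,-Q)}.
\]
Now apply Theorem \ref{thm-product}.
\end{proof}

\end{document}
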